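\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{mainteo}{Theorem}
\renewcommand{\themainteo}{\Alph{mainteo}}
\newtheorem{maincoro}[mainteo]{Corollary}
\newtheorem{mainprop}[mainteo]{Proposition}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sys}{\mathrm{Sys}^{\mathrm{Hol}}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\NS}{\mathrm{NS}_{\mathbb{R}}}
\newcommand{\mm}{\mathbf{m}}

\title{Isosystolic Inequalities and a Weyl Law for Holomorphic Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the \emph{$N$-point holomorphic systole} of a compact Hermitian manifold, the least area that suffices to pass a complex hypersurface through any $N$ points. Our main result is a Weyl law, valid for every Hermitian metric on every compact complex manifold. Its leading coefficient is given by the supremum of the volumes of the metrics that assign the same areas to all hypersurfaces. This yields a sharp reverse isosystolic inequality whose equality cases are K\"ahler, and removes all the hypotheses from a local theorem of L.~L.~Junior for Gauduchon metrics on $\CP^n$. As an application, we find the optimal constant for Gauduchon metrics on any compact complex manifold. We also extend the inequality to all tame almost complex structures on $\CP^2$.
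\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A natural problem in Hermitian geometry is to compare the volume of a compact complex manifold with the areas of its complex hypersurfaces. Classical systolic geometry seeks upper bounds for the least area of a cycle. For instance, M.~Gromov \cite[\S0.2.B]{Gro85} showed that the Fubini--Study metric locally maximizes the normalized $2$-systole of $\CP^2$. When only holomorphic cycles compete, inequalities in the opposite direction appear.

Throughout, $X$ is a compact connected complex manifold of dimension $n\geq2$, and a \emph{divisor} is a non-zero effective divisor. For a smooth Hermitian metric $g$ with fundamental form $\omega$, set
\[
\Sys(g)\doteq\inf_D\Area_g(D),\qquad \rho(g)\doteq\frac{\Sys(g)}{\Vol(g)^{\frac{n-1}{n}}},\qquad c_n\doteq\frac{n}{(n!)^{1/n}},
\]
where $D$ ranges over the divisors of $X$. On $\CP^n$ these are the holomorphic $(n-1)$-systole and its normalization, introduced by L.~L.~Junior \cite{Jun25}, and $\rho(g_{FS})=c_n$. Let $\mathscr G(X)$ be the set of \emph{Gauduchon metrics}, defined by $dd^c\omega^{n-1}=0$. The main theorem of \cite{Jun25} states that $\rho\geq c_n$ on a $C^3$-neighborhood of the K\"ahler metrics in $\mathscr G(\CP^n)$, with equality exactly at the K\"ahler metrics. Its proof is a second variation argument, developed for balanced metrics in \cite{Jun23}.

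That theorem has three hypotheses: the metric is close to a K\"ahler one, it is Gauduchon, and the manifold is $\CP^n$. We remove all three. The second cannot simply be deleted, since a large conformal factor on a ball missing a hyperplane makes $\rho$ as small as we please. The remedy is to make the hypersurface pass through prescribed points. We define the \emph{$N$-point holomorphic systole} by
\[
\Sys(g;N)\doteq\sup_{S\subset X,\ |S|\leq N}\ \inf\{\Area_g(D): D\text{ is a divisor containing }S\},
\]
with $\inf\emptyset=\infty$. Thus $\Sys(g;0)=\Sys(g)$. These numbers depend only on the areas of divisors, so we compare them with the \emph{maximal volume}
\[
\mathcal V(g)\doteq\sup\{\Vol(g'): g'\text{ is Hermitian and }\Area_{g'}(D)=\Area_g(D)\text{ for every divisor }D\}.
\]
Let $\NS(X)\subset H^{1,1}_{BC}(X,\mathbb R)$ be the real span of the Bott--Chern classes of divisors. Our main result is the following.

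\begin{mainteo}\label{thmA}
For every Hermitian metric $g$ on a compact complex manifold $X$ of dimension $n\geq2$,
\begin{equation}\label{weyl}
\lim_{N\to\infty}\frac{\Sys(g;N)}{N^{1/n}}=n\,\mathcal V(g)^{\frac{n-1}{n}}\geq n\,\Vol(g)^{\frac{n-1}{n}}.
\end{equation}
The limit is finite if and only if $X$ is Moishezon. The inequality is an equality if and only if $g$ is K\"ahler and its class lies in $\NS(X)$.
\end{mainteo}

On projective space, let $\mathcal A_g(\sigma)$ be the area of the hyperplane $\Sigma_\sigma$ orthogonal to $\sigma\in\CP^n$. By \cite[Proposition D]{Jun25}, this function is constant exactly for Gauduchon metrics. Theorem~\ref{thmA} gives the optimal upper bound for the volume in terms of $\mathcal A_g$, whatever this function is. The constant case is the global form of Junior's theorem.

\begin{maincoro}\label{corB}
For every Hermitian metric $g$ on $\CP^n$,
\[
\sup\{\Vol(g'):g'\text{ is Hermitian and }\mathcal A_{g'}=\mathcal A_g\}=\lim_{N\to\infty}\left(\frac{\Sys(g;N)}{nN^{1/n}}\right)^{\frac{n}{n-1}}.
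\]
If $g$ is Gauduchon, then $\rho(g)=\rho(g_{FS})\left(\mathcal V(g)/\Vol(g)\right)^{\frac{n-1}{n}}\geq\rho(g_{FS})$, with equality if and only if $g$ is K\"ahler.
\end{maincoro}

We also obtain the best constant for $\rho$ on an arbitrary manifold. Recall that the volume of a divisor is $\vol(D)\doteq\limsup_{e\to\infty}n!\,e^{-n}h^0(X,\mathcal O(eD))$.

\begin{maincoro}\label{corC}
If $X$ contains a divisor, then
\[
\inf_{g\in\mathscr G(X)}\rho(g)=c_n\inf_D\vol(D)^{1/n}.
\]
A Gauduchon metric attains the infimum if and only if it is K\"ahler and its class is proportional to that of a divisor of least volume.
\end{maincoro}

In complex dimension two, integrability can be dropped as well. Let $J$ be an almost complex structure on $\CP^2$ tamed by $\omega_{FS}$, and define $\rho$ using closed $J$-holomorphic curves. A \emph{smooth conic} is an embedded $J$-holomorphic sphere of degree two. For the standard structure, the hypothesis of the next theorem is equivalent to the Gauduchon condition.

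\begin{mainteo}\label{thmD}
Let $J$ be any almost complex structure on $\CP^2$ tamed by $\omega_{FS}$, and let $g$ be a $J$-Hermitian metric for which all smooth conics have the same area. Then $\rho(g)\geq\rho(g_{FS})$, with equality if and only if $g$ is almost K\"ahler.
\end{mainteo}

We now describe the closest earlier work. The max--min defining $\Sys(g;N)$ is modeled on M.~Hutchings' capacities of symplectic four-manifolds \cite{Hut22}, and our lower bound adapts his ball packing argument \cite{Hut11}. The law \eqref{weyl} is a holomorphic analogue of the Weyl law of Y.~Liokumovich, F.~Marques and A.~Neves \cite{LMN18}. For Gauduchon metrics the area of a divisor is cohomological, and the problem becomes one about linear systems. In that setting it is close to B.~Lehmann's mobility \cite{Leh16} and to B.~Wormleighton's algebraic capacities \cite{Wor20}. Corollary~\ref{corC} is related to J.~Xiao's characterization of the volume on projective manifolds by cone duality \cite{Xia15}.

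The main difficulty is the upper bound in \eqref{weyl} when $g$ is not Gauduchon. The area then varies within a linear system, so the hypersurface has to be placed in $X$ while it is constrained by an arbitrary configuration of points. A Hahn--Banach argument in the style of A.~Lamari \cite{Lam99} provides K\"ahler forms of nearly optimal mass whose volume form dominates a given density. Bergman kernels then measure how many sections the constraint uses up in each region. This distribution depends in turn on the K\"ahler form, and we close the circle with Brouwer's theorem. Selecting a hypersurface by a topological argument over finitely many cells is in the spirit of L.~Guth \cite{Gut10}.

The inequality for Gauduchon metrics on $\CP^n$, taken alone, also follows from the classical proof of the Khovanskii--Teissier inequalities by Yau's theorem (see \cite{Dem93,Xia15}). We record this argument, because it covers the holomorphic $k$-systole $\Sys_k$, the infimum of the areas of $k$-dimensional subvarieties, for every $k$.

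\begin{mainprop}\label{propE}
Let $1\leq k\leq n-1$, and let $g$ be a Hermitian metric on $\CP^n$ for which all linear subspaces of dimension $k$ have the same area. Then $\Sys_k(g)\geq\frac{(n!)^{k/n}}{k!}\Vol(g)^{k/n}$, with equality if and only if $g$ is K\"ahler.
\end{mainprop}

We leave two questions open. We do not know whether an analogue of \eqref{weyl} holds in higher codimension, nor whether conics can be replaced by lines in Theorem~\ref{thmD}.

\subsection*{Organization of the paper}
Section~\ref{sec:areas} fixes notation and develops the duality for metrics with prescribed areas. Section~\ref{sec:ineq} contains the lower and upper bounds that make up the Weyl law. In Section~\ref{sec:app} we finish the proof of Theorem~\ref{thmA} and prove Corollaries~\ref{corB} and~\ref{corC} and Proposition~\ref{propE}. Section~\ref{sec:ac}, which is independent of the others, proves Theorem~\ref{thmD}.

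\section{Metrics with Prescribed Areas}\label{sec:areas}

The goal of this section is to turn the finiteness of $\mathcal V(g)$ into a supply of K\"ahler forms of controlled mass. We begin with notation and with the results that we quote.

\subsection*{Preliminaries}
We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$, so the Poincar\'e--Lelong formula reads $[\operatorname{div}s]=c_1(L,h)+dd^c\log|s|^2_h$. Fix a smooth volume form $\lambda$ on $X$ of total mass one. By a \emph{density} we mean a form $f\lambda$, where $f$ is measurable and lies between two positive constants. The absolutely continuous part of a positive current $T$ is denoted by $T_{ac}$, and its powers are taken pointwise. We identify $X$ with any of its modifications up to sets of measure zero.

Let $\mathcal E$ be the Fr\'echet space of smooth real $(n-1,n-1)$-forms, and let $\mathcal P\subset\mathcal E$ be the open cone of positive forms. The map $\theta\mapsto\theta^{n-1}$ is a diffeomorphism from the positive $(1,1)$-forms onto $\mathcal P$ \cite{Mic82}. We write $\Omega=\omega^{n-1}$, so that
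\[
\Area_g(D)=\frac1{(n-1)!}\int_D\Omega,\qquad\Vol(g)=\frac1{n!}\int_X\omega^n.
\]
Gauduchon metrics always exist \cite{Gau77}. For such a metric, the pairing of $\Omega$ with a closed $(1,1)$-current depends only on the Bott--Chern class of the current.

\begin{teo}[{\cite[Theorem 1.3]{Pop08}}]\label{popovici}
If $L$ is a holomorphic line bundle on a compact complex manifold and $T$ is a closed positive current in the Bott--Chern class $c_1(L)$, then $\vol(L)\geq\int T_{ac}^n$. In particular, the manifold is Moishezon if this integral is positive.
\end{teo}

\begin{teo}[{\cite{Dem92}, \cite[\S2]{Bou02}}]\label{regularization}
Let $T$ be a closed positive $(1,1)$-current on a compact K\"ahler manifold $(X_0,\omega_0)$. There are closed currents $T_k$ with analytic singularities in the class of $T$, and numbers $\varepsilon_k\to0$, such that $T_k\geq-\varepsilon_k\omega_0$, $T_k\to T$ weakly, and $(T_k)_{ac}\to T_{ac}$ almost everywhere. After finitely many blow-ups with smooth centers, a positive current with analytic singularities pulls back to the sum of a smooth closed semi-positive form and an effective $\mathbb R$-divisor.
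\end{teo}

Let $(Y,\omega_Y)$ be a compact K\"ahler manifold of dimension $n$, with $dV=\omega_Y^n/n!$. For a subspace $E$ of the holomorphic sections of a Hermitian line bundle, let $B(E)\doteq\sum|s_a|^2$, where $(s_a)$ is an $L^2(dV)$-orthonormal basis of $E$. Then $\int B(E)\,dV=\dim E$, and $B$ is additive over orthogonal sums.

\begin{teo}[{\cite[Theorem 1.3]{CMM17}}]\label{bergman}
Let $L_1,\dots,L_r$ be line bundles on $Y$ with smooth metrics of positive curvature. For $\mm\in\mathbb Z_{\geq0}^r$, let $\alpha_\mm$ be the first Chern form of $L^\mm\doteq\bigotimes_iL_i^{m_i}$. Then, uniformly on $Y$ as $|\mm|\to\infty$,
\[
B\big(H^0(Y,L^\mm)\big)\,dV=(1+o(1))\,\frac{\alpha_\mm^n}{n!}.
\]
\end{teo}

The hypotheses of the cited theorem hold here because $\alpha_\mm\geq c|\mm|\omega_Y$ and the local weights have $C^3$-norm $O(|\mm|)$.

For a family $\mathcal D$ of divisors, let $\mathcal N_{\mathcal D}\subset\mathcal E$ be the space of $dd^c$-closed forms with zero integral over every member of $\mathcal D$.

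\begin{lema}\label{annihilator}
A real $(1,1)$-current that annihilates $\mathcal N_{\mathcal D}$ is closed, and its Bott--Chern class is a real linear combination of the classes of members of $\mathcal D$.
\end{lema}
\begin{proof}
By Stokes' theorem, $\mathcal N_{\mathcal D}$ contains the $(n-1,n-1)$-part of every real exact form, so the current is closed. Its class is annihilated by every Aeppli class that annihilates the members of $\mathcal D$. The conclusion follows because $H^{1,1}_{BC}(X,\mathbb R)$ and $H^{n-1,n-1}_A(X,\mathbb R)$ are dual finite-dimensional spaces \cite{Sch07}.
\end{proof}

\subsection*{Duality for the maximal volume}
For a linear subspace $\mathcal N\subset\mathcal E$, define
\[
W(\Omega,\mathcal N)\doteq\sup\left\{\Big(\int_X\theta^n\Big)^{\frac{n-1}{n}}:\ \theta>0,\ \theta^{n-1}\in\Omega+\mathcal N\right\}.
\]
Let $\mathcal N_0$ be the space of all forms in $\mathcal E$ with zero integral over every divisor. Then
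\begin{equation}\label{WV}
W(\Omega,\mathcal N_0)=\big(n!\,\mathcal V(g)\big)^{\frac{n-1}{n}}.
\end{equation}
By Lemma~\ref{annihilator}, a current annihilating $\mathcal N_0$ is closed and has its class in $\NS(X)$.

\begin{lema}\label{firstvariation}
If the supremum $W(\Omega,\mathcal N)$ is attained at $\theta=\omega$, then $\omega$ annihilates $\mathcal N$.
\end{lema}
\begin{proof}
For $\xi\in\mathcal N$ and small $t$, write $\Omega+t\xi=\theta_t^{n-1}$. The derivative of $\int\theta_t^n$ at $t=0$ is $\frac{n}{n-1}\int\omega\wedge\xi$, and it must vanish.
\end{proof}

\begin{prop}\label{duality}
Suppose that $W=W(\Omega,\mathcal N)$ is finite. For every density $\nu$ there is a positive $(1,1)$-current $T$ that annihilates $\mathcal N$ and satisfies
\[
\int_XT\wedge\Omega=W\Big(\int_X\nu\Big)^{1/n},\qquad T_{ac}^n\geq\nu\quad\text{almost everywhere}.
\]
\end{prop}
\begin{proof}
By scaling we may assume $\int\nu=1$. Define $F:\mathcal P\to(0,\infty)$ by
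\[
F(\theta^{n-1})\doteq\int_X\Big(\frac{\nu}{\theta^n}\Big)^{1/n}\theta^n.
\]
By the inequality of arithmetic and geometric means, the integrand is pointwise the minimum of $\beta\wedge\theta^{n-1}$ over the positive $(1,1)$-forms $\beta$ with $\beta^n=\nu$. Hence $F$ is concave. It is also continuous and homogeneous of degree one. H\"older's inequality gives $F(\theta^{n-1})\leq(\int\theta^n)^{(n-1)/n}$, so the non-empty open convex set $\mathcal U=\{F>W\}$ is disjoint from $\Omega+\mathcal N$.

The Hahn--Banach theorem provides a current $T$ that annihilates $\mathcal N$ and satisfies $T(\Theta)>T(\Omega)$ for all $\Theta\in\mathcal U$. Large multiples of $\Omega$ lie in $\mathcal U$, so $T(\Omega)>0$, and we normalize $T(\Omega)=W$. Homogeneity now gives $T\geq F$ on $\mathcal P$. In particular $T$ is positive.

Apply this inequality to $\chi\theta^{n-1}$ for all smooth functions $\chi>0$. We obtain $T\wedge\theta^{n-1}\geq(\nu/\theta^n)^{1/n}\theta^n$ as measures, and therefore
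\begin{equation}\label{pointwise}
T_{ac}\wedge\theta^{n-1}\geq(\nu/\theta^n)^{1/n}\theta^n
\end{equation}
almost everywhere. Using a countable dense family of forms $\theta$, we see that at almost every point \eqref{pointwise} holds for all $\theta>0$. At such a point take $\theta=T_{ac}+t\omega$ with $t>0$. The left side is at most $\theta^n$, so $\theta^n\geq\nu$. Let $t\to0$.
\end{proof}

\begin{prop}\label{kahlerforms}
Suppose that $W=W(\Omega,\mathcal N_0)$ is finite. Then $X$ is Moishezon. Moreover, given densities $\nu_1,\dots,\nu_r$ and $\varepsilon,\kappa>0$, there are a modification $\mu:Y\to X$ with $Y$ smooth and projective, K\"ahler forms $\alpha_1,\dots,\alpha_r$ on $Y$ with rational classes, and a Borel set $Z\subset X$ with $\lambda(Z)<\kappa$, such that
\[
\int_Y\alpha_i\wedge\mu^*\Omega\leq(1+\varepsilon)W\Big(\int_X\nu_i\Big)^{1/n},\qquad\alpha_i^n\geq\nu_i\ \text{ on }X\setminus Z.
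\]
\end{prop}
\begin{proof}
Let $T_i$ be the current that Proposition~\ref{duality} associates with $\nu_i$, multiplied by $1+\varepsilon/2$. It is closed, its class lies in $\NS(X)$, and $(T_i)_{ac}^n>\nu_i$ almost everywhere. Write the class of $T_1$ as $\sum a_j\{D_j\}$. Then $T_1+\sum(\lceil a_j\rceil-a_j)[D_j]$ is a positive current in the first Chern class of a line bundle, with the same absolutely continuous part as $T_1$. By Theorem~\ref{popovici}, $X$ is Moishezon.

Choose a modification $\mu_0:X_0\to X$ with $X_0$ smooth and projective, and a Hodge form $\omega_0$ on $X_0$. Apply Theorem~\ref{regularization} to $\mu_0^*T_i$, and put $T_i'=T_{i,k}+\varepsilon_k\omega_0$. Since $\mu_{0*}\mu_0^*T_i=T_i$, for large $k$ we have
\[
\int_{X_0}T_i'\wedge\mu_0^*\Omega<(1+\varepsilon)W\Big(\int_X\nu_i\Big)^{1/n}.
\]
Also, for large $k$, we have $(T'_i)_{ac}^n\geq\nu_i$ for all $i$ outside a set of measure less than $\kappa$.

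On a common resolution $Y\to X_0$, the pull-back of $T_i'$ is $\beta_i+[E_i]$, where $\beta_i$ is smooth, closed and semi-positive, and $E_i$ is an effective $\mathbb R$-divisor. The form $\beta_i$ equals $(T'_i)_{ac}$ almost everywhere, its class lies in $\NS(Y)$, and it satisfies the same strict mass bound. The ample cone is open in $\NS(Y)$, so we can add to $\beta_i$ an arbitrarily small K\"ahler form that makes its class rational. The sum is the required $\alpha_i$.
\end{proof}

\section{Isosystolic Inequalities}\label{sec:ineq}

We now bound $\Sys(g;N)$ from both sides. The lower bound is local in nature, while the upper bound uses the forms of Proposition~\ref{kahlerforms}.

\subsection*{The lower bound}
A tight cluster of points forces a hypersurface to behave as if it had a point of high multiplicity.

\begin{lema}\label{cluster}
Let $m\geq1$ and $0<\varepsilon<1$. A Euclidean ball $B\subset\mathbb C^n$ of radius $r$ contains a set of $\binom{m+n-1}{n}$ points such that every divisor of $B$ containing this set has Euclidean area at least $(1-\varepsilon)m(\pi r^2)^{n-1}/(n-1)!$.
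\end{lema}
\begin{proof}
We may assume that $B$ is the unit ball. The set $\Lambda=\{a\in\mathbb Z^n_{\geq0}:a_1+\dots+a_n<m\}$ has the stated cardinality, and we claim that $t\Lambda$ works for small $t>0$. Otherwise there are $t_j\to0$ and divisors $D_j\supset t_j\Lambda$ that violate the bound. After passing to a subsequence, $[D_j]$ converges to a closed positive current $T$ of area at most $(1-\varepsilon)m\pi^{n-1}/(n-1)!$.

Since the masses are bounded, on a smaller ball we can write $[D_j]=dd^cu_j$ with $u_j$ bounded in $L^1$. Then $u_j=\log|f_j|^2$, where $f_j$ is a holomorphic equation of $D_j$. Along a further subsequence, $f_j$ converges locally uniformly to some $f\not\equiv0$, and $T=[\operatorname{div}f]$ near the origin.

For $a\in\Lambda$, the forward difference quotient of $f_j$ at $0$ of multi-order $a$ and step $t_j$ involves only values on $t_j\Lambda$. It therefore vanishes, and in the limit $\partial^af(0)=0$. Thus $T$ has Lelong number at least $m$ at the origin. By Lelong's monotonicity formula its area is at least $m\pi^{n-1}/(n-1)!$, a contradiction.
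\end{proof}

\begin{prop}\label{lower}
We have $\liminf_{N\to\infty}N^{-1/n}\Sys(g;N)\geq n\,\mathcal V(g)^{\frac{n-1}{n}}$.
\end{prop}
\begin{proof}
The left side is the same for all the metrics in the definition of $\mathcal V(g)$. It thus suffices to prove the bound with $\Vol(g)$ in place of $\mathcal V(g)$.

Fix $0<\varepsilon<1$. Near each point there are holomorphic coordinates in which $g$ dominates the Euclidean metric and is as close to it as we wish. By Vitali's covering theorem, there are finitely many disjoint coordinate balls $B_i$, on each of which $g$ dominates the Euclidean metric, whose radii $r_i$ satisfy
\[
v\doteq\sum_i\frac{(\pi r_i^2)^n}{n!}\geq(1-\varepsilon)\Vol(g).
\]
Put $t=(1-\varepsilon)(N/v)^{1/n}$ and $m_i=\lceil t\pi r_i^2\rceil$. In each $B_i$, place the set given by Lemma~\ref{cluster} for $m=m_i$. The total number of points is $(1-\varepsilon)^nN+o(N)$, which is at most $N$ for large $N$. A divisor through all of them has area at least
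\[
(1-\varepsilon)\sum_i\frac{m_i(\pi r_i^2)^{n-1}}{(n-1)!}\geq(1-\varepsilon)\,ntv=(1-\varepsilon)^2\,nN^{1/n}v^{\frac{n-1}{n}}.
\]
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection*{The upper bound}
The next lemma allows us to control a potential on all of $X$ from its values on a well distributed subset.

\begin{lema}\label{cells}
Given $M,\varepsilon,\tau>0$, there is a partition of $X$ into Borel sets $Q_1,\dots,Q_\ell$ of positive measure with the following property. Let $T$ be a closed positive $(1,1)$-current with $\int T\wedge\Omega\leq M$, and let $u\in L^1(\lambda)$ satisfy $T+dd^cu\geq0$. Let $\eta\geq0$, and suppose that $|u|\leq\eta$ on a set $G$ with $\lambda(G\cap Q_j)\geq\tau\lambda(Q_j)$ for every $j$. Then $\|u\|_{L^1(\lambda)}\leq\eta+\varepsilon$.
\end{lema}
\begin{proof}
The positive currents $T$ and $T+dd^cu$ have the same mass with respect to a fixed Gauduchon metric. Hence $\operatorname{tr}_\omega dd^cu$ is a measure whose total variation is bounded in terms of $M$. The operator $\operatorname{tr}_\omega dd^c$ is elliptic, and its kernel consists of the constants. So the functions $u-\int u\,\lambda$ are bounded in $W^{1,p}$ for some $p>1$, and they lie in a fixed compact subset of $L^1$.

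Let $\bar u$ be the function equal on each $Q_j$ to the mean $\bar u_j$ of $u$ there. The averaging operators $u\mapsto\bar u$ are contractions of $L^1$, and they converge strongly to the identity as the mesh tends to zero. The convergence is uniform on compact sets, so we can choose the partition with $\|u-\bar u\|_{L^1}\leq\varepsilon/(1+\tau^{-1})$ for all the functions $u$ in question. Finally,
\[
\tau\lambda(Q_j)\,(|\bar u_j|-\eta)\leq\int_{G\cap Q_j}|u-\bar u|\,\lambda .
\]
Summing over $j$ gives $\|\bar u\|_{L^1}\leq\eta+\tau^{-1}\|u-\bar u\|_{L^1}$, and the lemma follows.
\end{proof}

\begin{prop}\label{upper}
We have $\limsup_{N\to\infty}N^{-1/n}\Sys(g;N)\leq n\,\mathcal V(g)^{\frac{n-1}{n}}$.
\end{prop}
\begin{proof}
We may assume that $W=W(\Omega,\mathcal N_0)$ is finite. Fix $0<\varepsilon<1$, and let $Q_1,\dots,Q_\ell$ be the partition of Lemma~\ref{cells} for $M=8W+1$ and $\tau=\varepsilon/4$.

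\smallskip
\emph{Step 1: a family of K\"ahler forms.} Consider the simplex $\Delta=\{p\in\mathbb R^\ell_{\geq0}:\sum p_j\leq1\}$. For $p\in\Delta$, let $f_p$ be the function equal to $p_j/\lambda(Q_j)$ on $Q_j$. By compactness, there are points $p^1,\dots,p^r\in\Delta$ and a continuous partition of unity $\chi_1,\dots,\chi_r$ on $\Delta$ such that $f_p\leq f_{p^i}+\varepsilon$ whenever $\chi_i(p)>0$.

Apply Proposition~\ref{kahlerforms} with $\kappa=\tau\min_j\lambda(Q_j)$ to the densities
\[
\nu_i=(1+\varepsilon)^2(f_{p^i}+\varepsilon)\lambda,
\]
whose masses are at most $(1+\varepsilon)^3$. Set $\alpha(p)=\sum_i\chi_i(p)\alpha_i$. Since $\det^{1/n}$ is concave on positive matrices, for every $p\in\Delta$ we have
\begin{equation}\label{alphap}
\int_Y\alpha(p)\wedge\mu^*\Omega\leq(1+\varepsilon)^3W,\qquad\alpha(p)^n\geq(1+\varepsilon)^2f_p\lambda\ \text{ on }X\setminus Z.
\end{equation}

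Choose an integer $q\geq1$ such that each $q\alpha_i$ is the first Chern form of a very ample Hermitian line bundle $L_i$. Fix a K\"ahler volume form $dV$ on $Y$. Finally, let $D_0\subset X$ be the image of a general very ample divisor of $Y$. An ample divisor meets every positive-dimensional fiber of $\mu$, so $\mu$ is an isomorphism over $X\setminus D_0$.

All these choices are independent of $N$. In what follows, the terms $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$, and they are uniform in $p$ and in the set $S$ below.

\smallskip
\emph{Step 2: a fixed point.} Let $S\subset X$ have at most $N$ points, and put $S'=\mu^{-1}(S\setminus D_0)$. Let $E_\mm\subset H^0(Y,L^\mm)$ be the space of sections vanishing on $S'$. Its orthogonal complement $E_\mm^\perp$ has dimension at most $N$.

Set $d_N=(n!N)^{1/n}$ and $y_i(p)=d_N\chi_i(p)/q$. To round the vector $y(p)$ in a continuous way, we use the weights
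\[
w_\mm(p)\doteq\prod_{i=1}^r\max\{0,\,1-|y_i(p)-m_i|\},\qquad\mm\in\mathbb Z^r_{\geq0}.
\]
They sum to one. If $w_\mm(p)>0$, then $m_i\in\{\lfloor y_i(p)\rfloor,\lceil y_i(p)\rceil\}$ for all $i$, and so $\alpha_\mm=d_N\alpha(p)+O(1)$. Define
\[
P_p\doteq\sum_\mm w_\mm(p)B(E_\mm),\qquad R_p\doteq\sum_\mm w_\mm(p)B(E_\mm^\perp).
\]
Theorem~\ref{bergman} gives
\begin{equation}\label{PR}
(P_p+R_p)\,dV=(1+o(1))\,N\alpha(p)^n.
\end{equation}
Since $\int R_p\,dV\leq N$, the continuous map
\[
p\longmapsto\Big(\frac1N\int_{Q_j}R_p\,dV\Big)_{j=1}^{\ell}
\]
sends $\Delta$ to itself. By Brouwer's theorem it has a fixed point, which we call $p$ from now on.

\smallskip
\emph{Step 3: sections survive in every cell.} The measures $R_p\,dV$ and $Nf_p\lambda$ give the same mass to each $Q_j$. By Markov's inequality, $R_p\,dV\leq(1+\varepsilon)Nf_p\lambda$ on a subset of $Q_j$ of relative measure at least $\varepsilon/(1+\varepsilon)\geq2\tau$. Let $G$ be the union of these subsets, with $Z$ removed. Then $\lambda(G\cap Q_j)\geq\tau\lambda(Q_j)$ for every $j$.

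On $G$, \eqref{alphap} gives $R_p\,dV\leq N\alpha(p)^n/(1+\varepsilon)$. The ratios $\alpha(p)^n/dV$ lie between two fixed positive constants. Hence \eqref{PR} implies, for large $N$,
\begin{equation}\label{Pbound}
1\leq P_p\leq O(N)\quad\text{on }G.
\end{equation}

\smallskip
\emph{Step 4: the divisor.} Let $\mm^*=(\lceil y_i(p)\rceil)_i$. If $w_\mm(p)>0$, then $\mm^*-\mm\in\{0,1\}^r$. For each $\mathbf e\in\{0,1\}^r$, fix once and for all finitely many sections of $L^{\mathbf e}$ without common zeros. Multiply those of $L^{\mm^*-\mm}$ by $w_\mm(p)^{1/2}$ and by the elements of an orthonormal basis of $E_\mm$. As $\mm$ varies, we obtain sections $s_1,\dots,s_K\in E_{\mm^*}$ for which $\sum|s_a|^2$ lies between two fixed positive multiples of $P_p$. Put
\[
u\doteq\frac1{d_N}\log\sum_a|s_a|^2,\qquad T\doteq\frac1{d_N}\,\mu_*\alpha_{\mm^*}.
\]
Average the Poincar\'e--Lelong formula over the unit sphere of $\mathbb C^K$, with its invariant probability measure $dc$, as in \cite{SZ99}. This gives
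\begin{equation}\label{average}
T+dd^cu=\frac1{d_N}\int\mu_*\Big[\operatorname{div}\sum_ac_as_a\Big]\,dc\geq0.
\end{equation}

By \eqref{alphap}, $\int T\wedge\Omega\leq(1+\varepsilon)^3W+o(1)$, which is at most $M$ for large $N$. By \eqref{Pbound}, $|u|=O(d_N^{-1}\log N)$ on $G$. Lemma~\ref{cells} therefore yields $\|u\|_{L^1(\lambda)}\leq\varepsilon+o(1)$. With $C_0=\sup|dd^c\Omega/\lambda|$, integration by parts gives
\[
\int_X(T+dd^cu)\wedge\Omega\leq(1+\varepsilon)^3W+C_0\varepsilon+o(1).
\]
In view of \eqref{average}, some non-zero $s\in E_{\mm^*}$ has $d_N^{-1}\int_{\mu_*\operatorname{div}s}\Omega$ bounded by the same quantity. The divisor $\mu_*\operatorname{div}s+D_0$ contains $S$, and the area of $D_0$ does not depend on $N$. Since $S$ was arbitrary,
\[
\limsup_{N\to\infty}\frac{\Sys(g;N)}{N^{1/n}}\leq\frac{(n!)^{1/n}}{(n-1)!}\big((1+\varepsilon)^3W+C_0\varepsilon\big).
\]
Let $\varepsilon\to0$ and use \eqref{WV}.
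\end{proof}

\section{Applications}\label{sec:app}

Propositions~\ref{lower} and~\ref{upper} prove \eqref{weyl}. In this section we settle the remaining assertions of Theorem~\ref{thmA} and derive its consequences. They rest on the following inequality.

\begin{lema}\label{degree}
If $g\in\mathscr G(X)$ and $D$ is a divisor with $\vol(D)>0$, then
\[
\Area_g(D)\geq c_n\vol(D)^{1/n}\,\mathcal V(g)^{\frac{n-1}{n}}.
\]
\end{lema}
\begin{proof}
Let $N_e=h^0(X,\mathcal O(eD))-1$. Any $N_e$ points lie on a member of $|eD|$, and all members have area $e\Area_g(D)$. Hence $\Sys(g;N_e)\leq e\Area_g(D)$. Apply \eqref{weyl} along a sequence with $n!N_e/e^n\to\vol(D)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
If the limit is finite, then $X$ is Moishezon by Proposition~\ref{kahlerforms}. Conversely, a Moishezon manifold contains a divisor of positive volume, so the limit is finite for Gauduchon metrics by Lemma~\ref{degree}. Every Hermitian metric is dominated by a Gauduchon metric, so the limit is always finite.

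If $\mathcal V(g)=\Vol(g)$, then $\omega$ annihilates $\mathcal N_0$ by Lemma~\ref{firstvariation}. Hence $\omega$ is closed and its class lies in $\NS(X)$. Conversely, a K\"ahler class in $\NS(X)$ is a limit of classes of ample $\mathbb Q$-divisors $A$, and for these $\vol(A)=A^n$. The inequality of Lemma~\ref{degree} is homogeneous in $D$. Passing to the limit in it gives $n\Vol(g)\geq n\Vol(g)^{1/n}\mathcal V(g)^{(n-1)/n}$, that is, $\mathcal V(g)=\Vol(g)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
By Lemma~\ref{degree}, every $g\in\mathscr G(X)$ and every divisor $D$ satisfy
\begin{equation}\label{ratio}
\frac{\Area_g(D)}{\Vol(g)^{\frac{n-1}{n}}}\geq c_n\vol(D)^{1/n}.
\end{equation}
This gives one inequality. For the other, fix $D$ and a Gauduchon metric with $\int_D\Omega=1$, and put $W=W(\Omega,\mathcal N_{\{D\}})$. All the metrics in the definition of $W$ are Gauduchon and give $D$ the area $1/(n-1)!$. Hence $\inf\rho\leq c_n/W$, and we are done if $W=\infty$.

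Otherwise, apply Proposition~\ref{duality} with $\nu=\lambda$. By Lemma~\ref{annihilator}, the class of the resulting current $T$ is a multiple of the class of $D$. Pairing with $\Omega$ shows that the factor is $W$. Theorem~\ref{popovici}, applied to $T/W$, gives $\vol(D)\geq W^{-n}$. Thus $\inf\rho\leq c_n\vol(D)^{1/n}$.

Suppose that $g$ attains the infimum. By Bishop's compactness theorem, $\Sys(g)$ is the area of some divisor $D$. Then $D$ has least volume, and equality holds in \eqref{ratio}. So $g$ maximizes the volume among the Gauduchon metrics that give $D$ the same area. By Lemmas~\ref{firstvariation} and~\ref{annihilator}, $\omega$ is closed and its class is a multiple of that of $D$. Conversely, for a K\"ahler metric in a multiple of the class of $D$ we have $\vol(D)=D^n$, and \eqref{ratio} is an equality. If $D$ has least volume, this metric attains the infimum.
\end{proof}

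We turn to projective space, with the normalization $\int\omega_{FS}^n=1$. The next lemma is contained in \cite[\S2]{Jun25}; we include a short proof.

\begin{lema}\label{radon}
If a real $(n-1,n-1)$-form $\xi$ on $\CP^n$ has the same integral $a$ over all hyperplanes, then $dd^c\xi=0$ and $\int_D\xi=a\deg D$ for every divisor $D$.
\end{lema}
\begin{proof}
Write $dd^c\xi=\psi\,\omega_{FS}^n$, so that $\psi$ has mean zero. Representing points by unit vectors, the Poincar\'e--Lelong formula gives
\[
\int_{\Sigma_\sigma}\xi=\int\xi\wedge\omega_{FS}+\int\log|\langle x,\sigma\rangle|^2\,\psi(x)\,\omega_{FS}^n(x).
\]
Apply $dd^c$ in the variable $\sigma$ and pair with $\varphi\,\omega_{FS}^{n-1}$, for a smooth function $\varphi$. We get $\int\psi\,\mathcal R\varphi\;\omega_{FS}^n=0$, where $\mathcal R\varphi(x)=\int_{\Sigma_x}\varphi\,\omega_{FS}^{n-1}$. The Radon transform $\mathcal R$ is self-adjoint, and it is injective on smooth functions by Helgason's inversion formula \cite[Chapter 3, Theorem 2.2]{Hel99}. Hence $\psi=0$. The last assertion follows from the Poincar\'e--Lelong formula.
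\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
By Lemma~\ref{radon}, two Hermitian metrics with $\mathcal A_{g'}=\mathcal A_g$ give the same area to every divisor. The first assertion is therefore \eqref{weyl}.

If $g$ is Gauduchon, a divisor of degree $e$ has area $e\Sys(g)$. General points impose independent conditions on polynomials of a given degree. So $\Sys(g;N)=e(N)\Sys(g)$, where $e(N)$ is the least $e\geq1$ with $\binom{n+e}{n}>N$. Since $e(N)\sim(n!N)^{1/n}$, Theorem~\ref{thmA} gives $\Sys(g)=c_n\mathcal V(g)^{(n-1)/n}$. The equality case follows because $\NS(\CP^n)$ is the whole of $H^{1,1}_{BC}(\CP^n,\mathbb R)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propE}]
By Lemma~\ref{radon}, $dd^c\omega^k$ restricts to zero on every linear subspace of dimension $k+1$. A $(k+1,k+1)$-form is determined by such restrictions, so $dd^c\omega^k=0$. By the $dd^c$-Lemma, the pairing of $\omega^k$ with a closed current of bidimension $(k,k)$ depends only on its degree. Hence
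\[
k!\,\Sys_k(g)=\int\omega^k\wedge\alpha^{n-k}
\]
for every K\"ahler form $\alpha$ cohomologous to $\omega_{FS}$. Normalize $\int\omega^n=1$. By Yau's theorem \cite{Yau78} we can take $\alpha^n=\omega^n$. Maclaurin's inequality then gives $\omega^k\wedge\alpha^{n-k}\geq\omega^n$, with equality only where $\alpha=\omega$. This proves the inequality, and shows that equality forces $g$ to be K\"ahler. Conversely, if $g$ is K\"ahler we may take $\alpha=\omega$.
\end{proof}

\section{Almost Complex Structures}\label{sec:ac}

This section is devoted to Theorem~\ref{thmD}. We show that its hypothesis forces $\omega$ to be the $(1,1)$-part of a closed form. The missing $(2,0)$-part is first constructed along each curve, and the pieces are then matched by letting conics degenerate.

Fix $J$ and $g$ as in the theorem. A \emph{line} is a simple $J$-holomorphic sphere of degree one. We use the following facts from \cite[\S0.2.B and \S2.4]{Gro85}; see also \cite{HLS97,Sik00}.
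\begin{enumerate}[label=\alph*),ref=(\alph*)]
\item Lines are embedded, and two distinct lines meet once and transversally. Two distinct points lie on a unique line, which depends smoothly on them. Every complex tangent direction is tangent to a line.
\item Five points, no three of which lie on a line, lie on a smooth conic.
\item\label{moduli} The lines and the smooth conics form manifolds of dimensions $4$ and $10$. Their tangent space at a curve $C$ injects into the space of normal vector fields along $C$.
\end{enumerate}

Let $L_1\neq L_2$ be lines meeting at $x$. Choose three points on $L_1\setminus\{x\}$ and two on $L_2\setminus\{x\}$, and move one of the first three slightly off $L_1$. There is a smooth conic through the five resulting points. Now let the displaced point return. By Gromov compactness and positivity of intersections, we obtain smooth conics $C_j$ converging to the stable curve $L_1\cup L_2$. So $\Area_g(L_1)+\Area_g(L_2)$ does not depend on the pair, and all lines have the same area $A$.

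Let $K=\Lambda^{2,0}$, with local frame $\Phi$. For a section $\zeta=f\Phi$ of $K$,
\[
\big(d(\omega+\zeta+\bar\zeta)\big)^{2,1}=(\bar\partial f+af+b\bar f+c)\wedge\Phi.
\]
Here $a,b,c$ are the smooth $(0,1)$-forms for which $a\wedge\Phi$, $b\wedge\Phi$ and $c\wedge\Phi$ are the $(2,1)$-parts of $d\Phi$, $d\bar\Phi$ and $d\omega$. Restricting to a $J$-holomorphic curve $C$, we obtain an equation for sections of $K|_C$ that does not depend on the frame:
\begin{equation}\label{CR}
\bar\partial f+af+b\bar f+c=0\quad\text{on }C.
\end{equation}

\begin{lema}\label{alongcurves}
On each line or smooth conic $C$, equation \eqref{CR} has a unique solution $\zeta_C$.
\end{lema}
\begin{proof}
Let $e\in\{1,2\}$ be the degree of $C$. The linear part $\mathcal L$ of \eqref{CR} is a real Cauchy--Riemann operator on a line bundle of degree $-3e$. It is therefore injective, and by the Riemann--Roch theorem its cokernel has real dimension $6e-2$.

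Let $H$ be a real $3$-form with $H^{2,1}=\gamma\wedge\Phi$, and let $v$ be a normal field along $C$. Then
\[
\int_C\iota_vH=-2\operatorname{Re}\int_C\gamma\wedge\iota_v\Phi .
\]
This is a non-degenerate pairing between normal fields and $K|_C$-valued $(0,1)$-forms. If $v$ is tangent to a family of $J$-holomorphic curves, then $\int_C\iota_vd(\zeta+\bar\zeta)=0$ for every $\zeta$, because $\zeta$ restricts to zero on each curve of the family. So the tangent space in \ref{moduli} annihilates the image of $\mathcal L$. It has dimension $6e-2$, and is thus the full annihilator. It also annihilates the inhomogeneous term, since $\int_C\iota_vd\omega$ is the derivative of the area. Hence \eqref{CR} is solvable.
\end{proof}

\begin{lema}\label{matching}
If two lines $L_1$ and $L_2$ meet at $x$, then $\zeta_{L_1}(x)=\zeta_{L_2}(x)$.
\end{lema}
\begin{proof}
Take $C_j\to L_1\cup L_2$ as above. Put $t_j=(1+\sup|\zeta_{C_j}|)^{-1}$, and assume that $t_j\to t\in[0,1]$. The sections $t_j\zeta_{C_j}$ are uniformly bounded and solve \eqref{CR} with $c$ replaced by $t_jc$. By elliptic estimates, a subsequence converges locally uniformly to bounded solutions on $L_1\setminus\{x\}$ and $L_2\setminus\{x\}$. Their singularities at $x$ are removable, so by uniqueness the limits are $t\zeta_{L_1}$ and $t\zeta_{L_2}$.

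Near $x$, parametrize $C_j$ by $J$-holomorphic cylinders $u_j:[-R_j,R_j]\times S^1\to\CP^2$, with $R_j\to\infty$, whose two ends converge to punctured discs in $L_1$ and $L_2$. By the standard estimate for long cylinders of small energy \cite[\S4.7]{MS12}, there are $C,\delta>0$ with $|du_j(s,\cdot)|\leq Ce^{-\delta(R_j-|s|)}$. Write $t_j\zeta_{C_j}=f_j\Phi$ on the cylinder. The functions $f_j$ are uniformly bounded, and \eqref{CR} gives
\[
|\bar\partial f_j|\leq C'e^{-\delta(R_j-|s|)}.
\]

We claim that the oscillation of $f_j$ on $\{|s|\leq R_j-R\}$ tends to zero as $R\to\infty$, uniformly in $j$. First, the mean of $f_j$ over the circle $\{s\}\times S^1$ has derivative bounded by a constant times $e^{-\delta(R_j-|s|)}$. So it varies by $O(e^{-\delta R})$ on this region. Second, the oscillation on each such circle tends to zero uniformly. Otherwise, suitable translates of the $f_j$ would converge to a bounded non-constant holomorphic function on $\mathbb R\times S^1$. This proves the claim.

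Letting $j\to\infty$ and then $R\to\infty$, we obtain $t\zeta_{L_1}(x)=t\zeta_{L_2}(x)$. If $t=0$, the claim also shows that $\sup|t_j\zeta_{C_j}|\to0$, whereas this supremum equals $1-t_j$. So $t>0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
By Lemma~\ref{matching}, we can define a section $\zeta$ of $K$ by $\zeta(x)=\zeta_L(x)$, where $L$ is any line through $x$. To see that it is smooth, join $x$ to a fixed second point, and note that the unique solution of \eqref{CR} depends smoothly on the line. The $(0,1)$-form $\bar\partial f+af+b\bar f+c$ associated with $\zeta$ vanishes along every line, and hence in every direction. Therefore $\widehat\omega=\omega+\zeta+\bar\zeta$ is closed.

A closed $J$-holomorphic curve of degree $e\geq1$ now has area $\int\widehat\omega=eA$, so $\Sys(g)=A$. As in the computation of S.~Dinew and D.~Popovici for Hermitian-symplectic metrics \cite{DP20},
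\[
A^2=\int\widehat\omega^2=2\Vol(g)+2\int\zeta\wedge\bar\zeta\geq2\Vol(g).
\]
Thus $\rho(g)\geq\sqrt2=\rho(g_{FS})$. Equality forces $\zeta=0$, and hence $d\omega=0$. Conversely, if $d\omega=0$, then $A^2=\int\omega^2=2\Vol(g)$.
\end{proof}

\end{document}
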